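\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Small faces in Poisson hyperplane tessellations:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\D}{{\rm d}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bH}{{\bf H}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rolf Schneider, which extends one of Gilles Bonnet, the shape of the typical $k$-face of a stationary Poisson hyperplane tessellation, conditioned on small size, converges to an explicit distribution on simplices. We give a short proof of this theorem in its full generality. It consists in counting the hyperplanes that meet a small ball, and it needs neither the Mecke formula nor a representation of the distribution of the typical face.
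\end{abstract}

\section{Introduction}\label{sec1}

The size of a cell in a stationary Poisson hyperplane tessellation of $\R^d$ has a strong influence on its shape. For large cells this is the subject of D.G. Kendall's problem and its generalizations, for which we refer to the monograph \cite{HS24}. For small cells, Miles \cite{Mil95} argued heuristically that in the isotropic planar case one should see triangles of random shape. Beermann, Redenbach, and Th\"ale \cite{BRT14} studied line processes with two directions, where the answer is different. Schulte and Th\"ale \cite{ST12} treated the smallest simplices formed by Poisson hyperplanes in a window, and Chenavier and Hemsley \cite{CH16} proved that the planar cells of least inradius in a large window are triangles with high probability. Bonnet \cite{Bon18} found the limit shape of the small typical cell in all dimensions, for absolutely continuous directional distributions and arbitrary size functionals. Schneider \cite[Thm.~2]{Sch19} extended this to the typical $k$-face, $1\le k\le d$, and to all directional distributions that vanish on great subspheres. His result is Theorem \ref{T1} below.

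The difficulty is that a face of small size, say of small volume, may be very long, so that distant hyperplanes affect its shape. Both proofs deal with this by means of an exact formula for the whole distribution of the typical face. Bonnet uses \cite[Thm.~10.4.6]{SW08}. Schneider first extends that formula to $k$-faces, with the Mecke formula and a decomposition of the process at the inball, and then analyzes it separately for simplices and for all other polytopes.

The purpose of this note is to show that no such formula is needed. The typical face can be defined by counting the faces with incenter in any given window, and we let the window shrink together with the size. If size and window are of order $a$, then the inballs of all counted faces lie in one ball with radius of order $a$, however long the faces may be. If at most $d$ hyperplanes meet this ball, there is nothing to count. The case of $d+2$ or more hyperplanes contributes $O(a^{d+2})$. There remains the case of exactly $d+1$ hyperplanes, which has probability of order $a^{d+1}$. These hyperplanes bound a simplex, which with high probability is a cell, and the counted faces are then faces of this simplex. This is the whole probabilistic argument (Section \ref{sec4}). A linear substitution brings the limit into the form given in \cite{Sch19}.

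Several ingredients have been used before. Bounding the inradius by the size is taken from \cite{Bon18, Sch19}, and the comparison of small cells with the simplices spanned by $d+1$ hyperplanes appears, for $d=2$, in \cite{CH16}. Expanding according to the number of Poisson points in a small set is a standard device. It underlies the light traffic method \cite{RS89}, and Calka and Chenavier \cite{CC14} applied it to Voronoi cells of small circumradius. The uniqueness of the inball (part of Lemma \ref{L1}) and the substitution (Lemma \ref{L2}) correspond to \cite[Lemmas 2--4]{Sch19}; see also \cite[Thm.~7.3.2]{SW08}. They are needed for the terms in which the theorem is stated, and we prove them here. What appears to be new is the use of a shrinking window to confine the inballs, which replaces the distribution formula and its analysis.

\section{Preliminaries}\label{sec2}

Throughout, $d\ge 2$ and $k\in\{1,\dots,d\}$ are fixed. We write $o$, $B^d$, $S^{d-1}$ and $\lambda_d$ for the origin, the unit ball, the unit sphere and Lebesgue measure in $\R^d$. For $u\in S^{d-1}$ and $\tau\in\R$, let $H(u,\tau)$ be the hyperplane $\langle x,u\rangle=\tau$ and $H^-(u,\tau)$ the halfspace $\langle x,u\rangle\le\tau$. The space of hyperplanes is $\Ha$, and $[K]$ is the set of those meeting $K$.

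Let $\widehat X$ be a Poisson process in $\Ha$ with intensity measure
\begin{equation}\label{2.1}
\widehat\Theta=\widehat\gamma\int_{S^{d-1}}\int_{\R}\one\{H(u,\tau)\in\cdot\}\,\D\tau\,\varphi(\D u),
\end{equation}
where $\widehat\gamma>0$ and the {\em spherical directional distribution} $\varphi$ is an even probability measure. We always assume that $\varphi$ is {\em subspace-free}, which means that every great subsphere is a null set. The {\em hitting functional} $\Phi(K):=\widehat\Theta([K])/(2\widehat\gamma)$ is finite on convex bodies (nonempty compact convex sets), translation invariant, homogeneous of degree one, and positive unless $K$ is a point.

We use only the basic description of a Poisson process \cite[Section 3.2]{SW08}. For a ball $K$, the number of hyperplanes of $\widehat X$ meeting $K$ has a Poisson distribution with mean $\widehat\Theta([K])$. Given this number, these hyperplanes are independent, each distributed according to the normalized restriction of $\widehat\Theta$ to $[K]$. The hyperplanes missing $K$ form an independent Poisson process.

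Hyperplanes are in {\em general position} if any $d$ of them have linearly independent normal vectors and no $d+1$ of them have a common point. By (\ref{2.1}), $\widehat\Theta$-almost every hyperplane avoids a given point and has its normal vector outside a given proper subspace. By Fubini's theorem, almost every finite tuple of hyperplanes is therefore in general position, and hence so is $\widehat X$, almost surely. A tuple $\bH=(H_1,\dots,H_{d+1})$ in general position bounds a unique $d$-simplex $\Delta(\bH)$, with vertices $\bigcap_{j\not=i}H_j$.

Almost surely, $\widehat X$ divides $\R^d$ into polytopes, which form a face-to-face tessellation $X$ \cite[Section 10.3]{SW08}. The set of its $k$-faces is denoted by $X^{(k)}$. Two points lie in the relative interior of the same face if and only if they have the same position with respect to every hyperplane of $\widehat X$, the three possible positions being on it, on one side, and on the other side.

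An {\em inball} of a $k$-polytope is a $k$-dimensional ball of maximal radius contained in it; this radius is the {\em inradius}. Let $\cP_k'$ be the space of $k$-polytopes $P$ with only one inball, and let the {\em incenter} $c(P)$ be the center of that ball. A simplex belongs to $\cP_k'$, and its inball is the only ball in it that touches all facets. Lemma \ref{L1} will show that $X^{(k)}\subset\cP_k'$ almost surely. The {\em typical $k$-face} $Z^{(k)}$ is defined by
\begin{equation}\label{2.2}
\gamma^{(k)}\lambda_d(W)\,\bP(Z^{(k)}\in A)=\bE\sum_{F\in X^{(k)}}\one\{c(F)\in W,\ F-c(F)\in A\}
\end{equation}
for Borel sets $A\subset\cP_k'$ and $W\subset\R^d$ with $0<\lambda_d(W)<\infty$. Here $\gamma^{(k)}\in(0,\infty)$ is the intensity of the $k$-faces. By stationarity, the definition does not depend on $W$; see \cite[Section 4.1]{SW08}.

\section{The incenter}\label{sec3}

The first lemma is deterministic.

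\begin{lemma}\label{L1}
Suppose that $\widehat X$ is in general position, and let $F\in X^{(k)}$. Then $F$ has a unique inball $B$. At least $d+1$ hyperplanes of $\widehat X$ meet $B$, and if there are exactly $d+1$, then $F$ lies in the simplex that they bound.
\end{lemma}

\begin{proof}
The face $F$ is described by $d-k$ equations $\langle x,u_i\rangle=\tau_i$ and finitely many inequalities $\langle x,u_j\rangle\le\tau_j$, coming from different hyperplanes of $\widehat X$. Given an inball $B$, we call such a constraint {\em active} if its hyperplane meets $B$. The equations are always active.

Suppose that there are two inballs. We can write them as $B\pm y$ with $y\not=o$, and then $B$ is an inball, too. Since $x\pm y\in F$ for all $x\in B$, the normal vectors of the constraints active for $B$ are orthogonal to $y$. By general position there are fewer than $d$ of them, and they are linearly independent. Hence there is a vector $w$ with $\langle w,u_i\rangle=0$ for the equations and $\langle w,u_j\rangle=-1$ for the active inequalities. For small $\varepsilon>0$, the ball $B+\varepsilon w$ lies in the relative interior of $F$ and can be enlarged, which is a contradiction.

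Now let $B$ be the unique inball, and let $G\supset F$ be the polyhedron defined by the active constraints alone. If $G$ contained a ray, a small shift of $B$ in its direction would give a second inball of $F$. Thus $G$ is a $k$-polytope, so at least $k+1$ inequalities, and $d+1$ constraints in all, are active. If exactly $d+1$ hyperplanes meet $B$, then every vertex of $G$ lies on $d$ of them and is thus a vertex of their simplex. This simplex therefore contains $G$.
\end{proof}

Next we recall from \cite{Sch19} the notation that describes the limit distribution. For $\bu=(u_1,\dots,u_{d+1})\in(S^{d-1})^{d+1}$, let $L_\bu$ be the orthogonal complement of $\{u_{k+2},\dots,u_{d+1}\}$, with $L_\bu=\R^d$ if $k=d$. Let $v_i$ be the orthogonal projection of $u_i$ to $L_\bu$, so that $v_i=o$ for $i>k+1$. The set ${\sf P}_k$ consists of those $\bu$ for which any $d$ entries are linearly independent and $v_1,\dots,v_{k+1}$ positively span $L_\bu$. For $\bu\in{\sf P}_k$,
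$$ T_k(\bu):=\{x\in L_\bu:\langle x,v_i\rangle\le\|v_i\|\mbox{ for }i=1,\dots,k+1\}$$
is a $k$-simplex with inball $B^d\cap L_\bu$. We define $D_k(\bu):=|\det M_\bu|$, where $M_\bu:\R^d\times\R\to\R^{d+1}$ is the linear map
$$ M_\bu(z,r):=\big(\langle z,u_i\rangle+r\|v_i\|\big)_{i=1}^{d+1}.$$

For a Borel set $A\subset\cP_k'$, let $n_A(\bH)$ be the number of $k$-faces of $\Delta(\bH)$ that belong to $A$.

\begin{lemma}\label{L2}
We have
$$ \int_{\Ha^{d+1}}n_A\,\D\widehat\Theta^{d+1}=\beta\int_{{\sf P}_k}\int_0^\infty\int_{\R^d}\one\{z+rT_k(\bu)\in A\}\,\D z\,\D r\,D_k(\bu)\,\varphi^{d+1}(\D\bu)$$
with $\beta=\binom{d+1}{k+1}2^{k+1}\widehat\gamma^{d+1}$. Moreover, $\int_{{\sf P}_k}D_k\,\D\varphi^{d+1}>0$.
\end{lemma}

\begin{proof}
By symmetry, the left side equals $\binom{d+1}{k+1}\int\one\{T\in A\}\,\D\widehat\Theta^{d+1}$, where $T$ is the $k$-face $\Delta(\bH)\cap H_{k+2}\cap\dots\cap H_{d+1}$. We write $H_i=H(u_i,\tau_i)$ and use (\ref{2.1}). Changing the sign of a pair $(u_i,\tau_i)$ affects neither $H_i$ nor the measure. At the cost of a factor $2^{k+1}$, we may therefore integrate only over those $(\bu,\boldsymbol\tau)$ for which $T\subset H^-(u_i,\tau_i)$ for $i=1,\dots,k+1$.

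For such parameters, $v_1,\dots,v_{k+1}$ are outer normal vectors of the facets of $T$, hence $\bu\in{\sf P}_k$. The inball $z+r(B^d\cap L_\bu)$ of $T$ touches $H_1,\dots,H_{k+1}$ and lies in the other hyperplanes. This says that $\boldsymbol\tau=M_\bu(z,r)$, and so $T=z+rT_k(\bu)$. Conversely, for $\bu\in{\sf P}_k$, $z\in\R^d$ and $r>0$, the pair $(\bu,M_\bu(z,r))$ lies in the domain of integration and yields $T=z+rT_k(\bu)$, from which $z$ and $r$ are recovered as incenter and inradius. Thus, for fixed $\bu\in{\sf P}_k$, the linear substitution $\boldsymbol\tau=M_\bu(z,r)$ is bijective, and it gives the formula. The last assertion follows because the left side is not zero for $A=\cP_k'$.
\end{proof}

\section{The number of $k$-faces at low intensity}\label{sec4}

For $a>0$, the dilated process $a^{-1}\widehat X$ is a Poisson process with intensity measure $a\widehat\Theta$, by (\ref{2.1}). It induces the tessellation $a^{-1}X$.

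\begin{lemma}\label{L3}
Let $K$ be a ball, and let $A\subset\cP_k'$ be a Borel set of polytopes whose inballs lie in $K$. Let $N_a$ be the number of $k$-faces of $a^{-1}X$ that belong to $A$. Then
$$ \lim_{a\to0}\frac{\bE N_a}{a^{d+1}}=\frac{1}{(d+1)!}\int_{\Ha^{d+1}}n_A\,\D\widehat\Theta^{d+1}.$$
\end{lemma}

\begin{proof}
The number $\nu$ of hyperplanes of $a^{-1}\widehat X$ meeting $K$ has a Poisson distribution with mean $a\theta$, where $\theta=\widehat\Theta([K])$. If $\nu\le d$, then $N_a=0$ by Lemma \ref{L1}. The incenters of the counted faces lie in $K$, so any two of them differ in their position with respect to one of these $\nu$ hyperplanes. Hence $N_a\le3^\nu$, and
$$ \bE\big[N_a\one\{\nu\ge d+2\}\big]\le\sum_{m\ge d+2}\frac{(3a\theta)^m}{m!}=O(a^{d+2}).$$

Now we condition on $\nu=d+1$. The hyperplanes meeting $K$, in random order, form a tuple $\bH$ whose distribution $\mu$ is the restriction of $\theta^{-(d+1)}\widehat\Theta^{d+1}$ to $[K]^{d+1}$. It does not depend on $a$. By Lemma \ref{L1}, every counted face lies in $\Delta(\bH)$. If no further hyperplane meets $\Delta(\bH)$, then this simplex is a cell. The $k$-faces of the tessellation lying in it are then its own $k$-faces, and $N_a=n_A(\bH)$. The further hyperplanes form an independent Poisson process with intensity measure at most $a\widehat\Theta$, and both $N_a$ and $n_A(\bH)$ lie between $0$ and $3^{d+1}$. Therefore
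$$ \left|\bE(N_a\mid\nu=d+1)-\int n_A\,\D\mu\right|\le3^{d+1}\int\left(1-e^{-a\widehat\Theta([\Delta(\bH)])}\right)\mu(\D\bH),$$
which tends to zero as $a\to0$, by bounded convergence.

Since $a^{-(d+1)}\bP(\nu=d+1)\to\theta^{d+1}/(d+1)!$, we obtain the assertion with the integral taken over $[K]^{d+1}$. Outside this set $n_A$ vanishes, because the inball of a $k$-face of $\Delta(\bH)$ meets all the hyperplanes $H_1,\dots,H_{d+1}$.
\end{proof}

\section{The shape of small $k$-faces}\label{sec5}

As in \cite{Sch19}, a {\em size functional} is a real function $\Sigma$ on the convex bodies which is continuous in the Hausdorff metric, increasing under inclusion, homogeneous of degree one, and positive on bodies of dimension $k$. The {\em shape} of $P\in\cP_k'$ is $\mathfrak{s}_c(P):=(P-c(P))/\Phi(P)$; it is unchanged by translations and dilatations of $P$. The space of shapes is $\cP_{k,c}:=\mathfrak{s}_c(\cP_k')$, and $f_{k-1}(P)$ is the number of facets of $P$.

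\begin{theorem}[Schneider \cite{Sch19}]\label{T1}
Let $\varphi$ be subspace-free, let $k\in\{1,\dots,d\}$, and let $\Sigma$ be a translation invariant size functional. For Borel sets $S\subset\cP_{k,c}$, put
$$ \xi(S):=\int_{{\sf P}_k}\one\{\mathfrak{s}_c(T_k(\bu))\in S\}\,\frac{D_k(\bu)}{\Sigma(T_k(\bu))}\,\varphi^{d+1}(\D\bu).$$
Then $0<\xi(\cP_{k,c})<\infty$, and for every such $S$,
$$ \lim_{a\to0}\bP\left(\mathfrak{s}_c(Z^{(k)})\in S\mid\Sigma(Z^{(k)})<a\right)=\frac{\xi(S)}{\xi(\cP_{k,c})}.$$
Consequently,
$$ \lim_{a\to0}\bP\left(f_{k-1}(Z^{(k)})=k+1\mid\Sigma(Z^{(k)})<a\right)=1.$$
\end{theorem}

\begin{proof}
Let $\sigma$ be the minimum of $\Sigma(B^d\cap L)$ over all $k$-dimensional subspaces $L$. By continuity and compactness, it is attained and positive. A $k$-polytope with inradius $r$ has size at least $\sigma r$. Hence the inballs of all polytopes in
$$ A:=\{P\in\cP_k':c(P)\in[0,1]^d,\ \mathfrak{s}_c(P)\in S,\ \Sigma(P)<1\}$$
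lie in the ball $K=(\sqrt d+1/\sigma)B^d$, and Lemma \ref{L3} applies to $A$. By (\ref{2.2}) with $W=[0,a]^d$,
$$ \bE N_a=\gamma^{(k)}a^d\,\bP\left(\mathfrak{s}_c(Z^{(k)})\in S,\ \Sigma(Z^{(k)})<a\right).$$
Further, $z+rT_k(\bu)\in A$ if and only if $z\in[0,1]^d$, $\mathfrak{s}_c(T_k(\bu))\in S$ and $r<1/\Sigma(T_k(\bu))$. Lemmas \ref{L3} and \ref{L2} now give
\begin{equation}\label{5.1}
\lim_{a\to0}a^{-1}\bP\left(\mathfrak{s}_c(Z^{(k)})\in S,\ \Sigma(Z^{(k)})<a\right)=\frac{\beta}{(d+1)!\,\gamma^{(k)}}\,\xi(S).
\end{equation}
The measure $\xi$ is finite, since $D_k$ is bounded and $\Sigma(T_k(\bu))\ge\sigma$, and it is not zero, by Lemma \ref{L2}. Dividing (\ref{5.1}) by the same relation for $S=\cP_{k,c}$, we get the first limit. For the second, take for $S$ the set of shapes of $k$-simplices, on which $\xi$ is concentrated.
\end{proof}

The ball $K$ does not depend on $S$, and the error bounds in the proof of Lemma \ref{L3} depend on $A$ only through $K$. Thus the convergence in Theorem \ref{T1} is uniform in $S$, that is, it holds in total variation.

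\end{document}
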